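\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1: }}{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A direct proof of scattering and blow-up for the energy-critical, focusing Hartree equation in the radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Miao, Xu and Zhao on scattering and finite time blow-up below the ground state energy for radial $\dot H^1$ solutions of the energy-critical, focusing Hartree equation in dimensions $d\geq5$. It needs no profile decomposition, stability theory or induction on energy, and it does not assume finite mass.
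\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{equ}
\left\{\begin{aligned}
iu_t+\Delta u&=-F(u),\qquad (t,x)\in\R\times\R^d,\quad d\geq5,\\
u(0)&=u_0\in\dot H^1(\R^d),
\end{aligned}\right.
\end{equation}
where $F(u)=(|x|^{-4}*|u|^2)u$. With $U(t)=e^{it\Delta}$, its integral form is
\begin{equation}\label{duhamel}
u(t)=U(t)u_0+w(t),\qquad w(t)=i\int_0^tU(t-s)F(u(s))\,ds.
\end{equation}
The conserved energy is $E(u)=\frac12K(u)-\frac14P(u)$, where
\[
K(f)=\int|\nabla f|^2dx,\qquad
P(f,g)=\iint\frac{|f(x)|^2|g(y)|^2}{|x-y|^4}\,dxdy,\qquad P(f)=P(f,f).
\]
Both the equation and the energy are invariant under $u\mapsto\lambda^{\frac{d-2}2}u(\lambda^2t,\lambda x)$.

Solutions with small data are global and \emph{scatter}, which means that $U(-t)u(t)$ converges in $\dot H^1$ as $t\to+\infty$. For large data this fails, since the ground state
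\[
W(x)=c_d(1+|x|^2)^{-\frac{d-2}2},\qquad \Delta W+F(W)=0,
\]
is a stationary solution. Up to translation and scaling, it is the only positive stationary solution in $\dot H^1$; see \cite{MWX}. Our purpose is to give a direct proof of the following theorem of Miao, Xu and Zhao \cite{MXZ09}.

\begin{theorem}\label{main}
Let $d\geq5$, and let $u_0\in\dot H^1(\R^d)$ be radial with $E(u_0)<E(W)$. Denote by $[0,T)$ the maximal forward interval of existence of the solution $u$ of \eqref{equ}.
\begin{enumerate}
\item[$(1)$] If $K(u_0)<K(W)$, then $T=+\infty$ and $u$ scatters.
\item[$(2)$] If $K(u_0)>K(W)$, then $T<+\infty$.
\end{enumerate}
\end{theorem}

The companion result of \cite{MXZ09} follows from Glassey's argument \cite{Gl} in a few lines, so we include it.

\begin{theorem}\label{variance}
Part $(2)$ of Theorem \ref{main} remains true if radial symmetry is replaced by $|x|u_0\in L^2$.
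\end{theorem}

In \cite{MXZ09}, Part (1) is obtained by the method of Kenig and Merle \cite{KM}. A profile decomposition and a long-time perturbation theorem produce a minimal non-scattering solution. Its orbit is shown to be precompact up to scaling, and a rigidity theorem excludes it. The non-radial theorem of Li, Miao and Zhang \cite{LMZ}, and the recent work \cite{CH} on the generalized Hartree equation in three dimensions, also pass through a minimal solution. For Part (2), \cite{MXZ09} refers to local virial arguments such as \cite{OT}, which use the conservation of mass, and the result is quoted in \cite{MWX} with the extra hypothesis $u_0\in L^2$. We prove it as stated above. For the energy-critical equation with a power nonlinearity, the finite mass hypothesis was recently removed in the radial case by Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ}.

Our proof of Part (1) deals only with the given solution, and it treats $T<+\infty$ and $T=+\infty$ together. It has two steps.
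\begin{enumerate}
\item[(a)] One virial estimate gives times $t\to T$ at which $u(t)$ is small in the parabolic region $|x|\lesssim\sqrt{T-t}$, or $|x|\lesssim\sqrt t$ if $T=+\infty$ (Proposition \ref{decay}).
\item[(b)] Smallness at one such time is enough. By the dispersive estimate, $U(\tau)w(t)$ cannot concentrate at scales much smaller than $\sqrt\tau$ for $\tau>0$. By local conservation of mass, concentration at any other scale would already be visible at $\tau=0$ (Proposition \ref{linear}).
\end{enumerate}

The plan of combining a virial estimate with a scattering criterion is that of Dodson and Murphy \cite{DM1}, who treated an energy-subcritical equation in $H^1$ using a criterion of Tao \cite{Tao04}. Our slowly varying cutoff is a form of the logarithmic averaging in \cite{DM2}. Virial estimates at the self-similar scale are familiar from critical wave equations; see for instance \cite{JK}. The local mass estimate, and its use on enlarged balls, come from the radial defocusing theory of Bourgain \cite{Bo}, Grillakis \cite{Gr} and Tao \cite{Tao05}, which was adapted to the Hartree equation in \cite{MXZ07}. The closest predecessor of (b) is the observation in \cite{Tao05} that the Duhamel integral over the distant past cannot create small bubbles. What we add is the scale-invariant, one-time form of (b) and its pairing with (a). This also removes the subdivision of time and the combinatorial argument of \cite{Bo,Tao05}. For Part (2) we follow the idea of Merle and Rapha\"el \cite{MR}: the mass is replaced by a Morrey type seminorm, which is propagated by the virial identity itself.

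We now fix the notation. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $2^*=\frac{2d}{d-2}$, and $B_r=\{|x|<r\}$. Constants denoted by $C$, or implicit in $\lesssim$ and $O(\cdot)$, depend only on $d$ unless a subscript says otherwise. We fix a smooth nonincreasing function $\theta$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. The scale-invariant local mass and its suprema are
\[
m_r(f)=r^{-1}\|f\|_{L^2(B_r)},\qquad M_R(f)=\sup_{r\geq R}m_r(f),\qquad M(f)=\sup_{r>0}m_r(f).
\]
For $f\in\dot H^1$, the inequalities of H\"older and Hardy give
\begin{equation}\label{hardy}
m_r(f)\lesssim\|f\|_{L^{2^*}(B_r)},\qquad M(f)\leq\big\||x|^{-1}f\big\|_2\leq\|\nabla f\|_2.
\end{equation}
Dominated convergence, with the majorant $|x|^{-2}|f|^2$, gives
\begin{equation}\label{vanish}
m_r(f)\to0\quad\text{as } r\to0\text{ and as } r\to\infty.
\end{equation}
We also recall the dispersive estimate
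\begin{equation}\label{disp}
\|U(t)f\|_p\lesssim|t|^{-d(\frac12-\frac1p)}\|f\|_{p'},\qquad 2\leq p\leq\infty.
\end{equation}

Section 2 contains the local theory. In Section 3 we derive the variational bounds and the virial identity, and prove Part (2) of Theorem \ref{main} and Theorem \ref{variance}. Steps (a) and (b) are carried out in Sections 4 and 5.

\section{Basic facts on the Cauchy problem}

For a time interval $I$, set
\[
\|v\|_{X(I)}=\|v\|_{L^6_t(I;L_x^{\frac{6d}{3d-8}})},\quad
\|v\|_{Y(I)}=\|\nabla v\|_{L^3_t(I;L_x^{\frac{6d}{3d-4}})},\quad
\|G\|_{N(I)}=\|\nabla G\|_{L^{3/2}_t(I;L_x^{\frac{6d}{3d+4}})}.
\]

\begin{lemma}[Strichartz estimate \cite{Ca,KT}]\label{str}
If $iv_t+\Delta v=G$ on $I$ and $t_0\in I$, then
\[
\sup_{t\in I}\|\nabla v(t)\|_2+\|v\|_{X(I)}+\|v\|_{Y(I)}\lesssim\|\nabla v(t_0)\|_2+\|G\|_{N(I)}.
\]
\end{lemma}

By the H\"older and Hardy--Littlewood--Sobolev inequalities, the map $(f_1,f_2,f_3)\mapsto(|x|^{-4}*(f_1f_2))f_3$ is bounded from $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^p$ when
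\[
1-\frac4d<\frac1{p_1}+\frac1{p_2}<1,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}+\frac4d-1.
\]
With the product rule and Sobolev's inequality, this yields
\begin{gather}
\|F(f)\|_{\frac{2d}{d+2}}+\|\nabla F(f)\|_{\frac{2d}{d+4}}\lesssim\|\nabla f\|_2^3,\label{fixed}\\
\|F(v)\|_{L^2(I\times\R^d)}\lesssim\|v\|_{X(I)}^3,\qquad
\|F(v)\|_{N(I)}\lesssim\|v\|_{X(I)}^2\|v\|_{Y(I)}.\label{tri}
\end{gather}
The only result on the evolution \eqref{equ} that we quote is its standard local theory.

\begin{proposition}[Local well-posedness \cite{MXZ07,MXZ08}]\label{lwp}
For $u_0\in\dot H^1$, there is a unique maximal solution $u\in C([0,T);\dot H^1)$ of \eqref{duhamel} whose $X$ and $Y$ norms are finite on compact subintervals of $[0,T)$. Its energy is constant, and it is radial if $u_0$ is radial. If $T<+\infty$, then $\|u\|_{X([0,T))}=+\infty$.
\end{proposition}

From now on $u$ denotes this solution.

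\begin{lemma}\label{small}
Suppose that $u$ is bounded in $\dot H^1$ on $[0,T)$ and that
\begin{equation}\label{goal}
\liminf_{t\to T}\|U(\cdot)u(t)\|_{X([0,T-t))}=0.
\end{equation}
Then $T=+\infty$ and $u$ scatters.
\end{lemma}

\begin{pf}
Let $D=1+\sup_t\|\nabla u(t)\|_2$. Given $\eps>0$, choose a time $t_0$ at which the norm in \eqref{goal} is at most $\eps$. The functions $\alpha(t)=\|u\|_{X([t_0,t])}$ and $\beta(t)=\|u\|_{Y([t_0,t])}$ are continuous and vanish at $t_0$. By Lemma \ref{str} and \eqref{tri},
\[
\alpha\leq\eps+C\alpha^2\beta,\qquad\beta\leq CD+C\alpha^2\beta.
\]
If $\eps$ is small in terms of $D$, continuity gives $\alpha\leq2\eps$ and $\beta\leq2CD$ on $[t_0,T)$. Hence $T=+\infty$ and $\|F(u)\|_{N([t_0,\infty))}<\infty$. It follows that
\[
\|U(-t)u(t)-U(-s)u(s)\|_{\dot H^1}\lesssim\|F(u)\|_{N([s,t])}\to0
\]
as $t>s\to+\infty$.
\end{pf}

\section{Variational estimates and finite time blow-up}

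Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li} and the sharp Sobolev inequality \cite{Au,Ta} read
\[
P(f,g)\leq C_H\|f\|_{2^*}^2\|g\|_{2^*}^2,\qquad\|f\|_{2^*}^2\leq C_SK(f),
\]
and both are equalities for $f=g=W$. The equation for $W$ gives $P(W)=K(W)$. Therefore $C_HC_S^2=1/K(W)$, and
\begin{equation}\label{sharp}
P(f,g)\leq\frac{K(f)K(g)}{K(W)},\qquad E(W)=\frac14K(W).
\end{equation}

\begin{lemma}\label{trap}
Let $E(u_0)<E(W)$, and choose $\delta\in(0,1)$ with $E(u_0)\leq(1-\delta^2)E(W)$. The following hold on $[0,T)$.
\begin{enumerate}
\item[$(1)$] If $K(u_0)<K(W)$, then $K(u)\leq(1-\delta)K(W)$.
\item[$(2)$] If $K(u_0)>K(W)$, then $K(u)\geq(1+\delta)K(W)$ and $K(u)-P(u)\leq-\frac\delta2K(u)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Put $y(t)=K(u(t))/K(W)$. By \eqref{sharp}, $2y-y^2\leq E(u_0)/E(W)\leq1-\delta^2$, that is, $|y-1|\geq\delta$. Since $y$ is continuous, the bounds on $K(u)$ follow. In the second case,
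$K(u)-P(u)=4E(u_0)-K(u)\leq K(W)-K(u)\leq-\frac\delta{1+\delta}K(u)$.
\end{pf}

\begin{lemma}[Virial identity]\label{virial}
Let $a\in C_0^\infty(\R^d)$ be real, and let $V(t)=\int a|u(t)|^2dx$. Then $V\in C^2([0,T))$ and, with summation over repeated indices,
\begin{align}
V'&=2\im\int\bar u\,\nabla a\cdot\nabla u\,dx,\label{v1}\\
V''&=4\re\int a_{jk}\bar u_ju_k\,dx-\int\Delta^2a\,|u|^2dx\nonumber\\
&\quad-4\iint\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{|x-y|^6}|u(x)|^2|u(y)|^2dxdy.\label{v2}
\end{align}
Identity \eqref{v1} also holds for free solutions with data in $\dot H^1$.
\end{lemma}

\begin{pf}
The identities are classical, and we check that they hold for $\dot H^1$ solutions. If $iv_t+\Delta v=-G$ and $v,G$ are smooth in $x$, integration by parts gives
\begin{align*}
\frac d{dt}\int a|v|^2&=2\im\int\bar v\,\nabla a\cdot\nabla v-2\im\int a\bar vG,\\
\frac d{dt}\,2\im\int\bar v\,\nabla a\cdot\nabla v&=4\re\int a_{jk}\bar v_jv_k-\int\Delta^2a\,|v|^2-2\re\int\bar G\,(2\nabla a\cdot\nabla v+v\Delta a).
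\end{align*}
By mollification in $x$, the time-integrated identities extend to $v\in C_t\dot H^1_x$ and $G\in L^2_{t,x}$. This covers free solutions and, by \eqref{tri}, the pair $(u,F(u))$ on compact intervals. Since $\bar uF(u)$ is real, we get \eqref{v1}.

For $G=F(u)$, the last term above is $-2\int(k*|u|^2)\dv(|u|^2\nabla a)$ with $k(z)=|z|^{-4}$. If $k$ is replaced by $k_\eps(z)=(|z|^2+\eps)^{-2}$, integration by parts and symmetrization turn this into
\[
\iint(\nabla a(x)-\nabla a(y))\cdot\nabla k_\eps(x-y)\,|u(x)|^2|u(y)|^2dxdy.
\]
For almost every $t$ we have $F(u(t))\in L^2$. Moreover $k_\eps\leq k$, $|\nabla k_\eps(z)|\leq4|z|^{-5}$, and $\nabla a$ is Lipschitz. So we may let $\eps\to0$ in both expressions by dominated convergence. This proves \eqref{v2}, whose right side is continuous in $t$.
\end{pf}

Next we record two consequences of the radial Sobolev inequality of Strauss \cite{St}. The second is a Hartree counterpart of \cite[Lemma 1]{MR}.

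\begin{lemma}\label{radial}
If $f\in\dot H^1$ is radial and $R>0$, then
\begin{gather}
\|f\|_{2^*}\lesssim M(f)^{\frac1d}\|\nabla f\|_2^{1-\frac1d},\label{refined}\\
\iint_{\max(|x|,|y|)\geq R}\frac{|f(x)|^2|f(y)|^2}{|x-y|^4}\,dxdy\lesssim M_R(f)^2K(f).\label{tail}
\end{gather}
\end{lemma}

\begin{pf}
By density we may take $f\in C_0^\infty$. Let $H(y)=|y|^{-1}|f(y)|+|\nabla f(y)|$, so that $\|H\|_2\leq2\|\nabla f\|_2$. For $|x|=r$, the divergence theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{point}
r^{d-1}|f(x)|^2=\frac1{|\mathbb S^{d-1}|\,r}\int_{B_r}\dv(y|f|^2)\,dy\lesssim m_r(f)\,\big\||y|H\big\|_{L^2(B_r)}.
\end{equation}
In particular $|x|^{d-2}|f(x)|^2\lesssim M(f)\|\nabla f\|_2$. We insert this into
$|f|^{2^*}=(|x|^{d-2}|f|^2)^{\frac2{d-2}}\,|x|^{-2}|f|^2$ and apply Hardy's inequality to obtain \eqref{refined}.

In \eqref{tail} it suffices to integrate over $|x|\geq R$, $|y|\leq|x|$. The region $|x-y|\geq|x|/2$ contributes at most
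\[
16\int_{|x|\geq R}\frac{|f(x)|^2}{|x|^2}\,m_{|x|}(f)^2dx\lesssim M_R(f)^2K(f).
\]
In the remaining region, $\min(|x|,|y|)\geq\max(R/2,|x-y|)$. There we use $2|f(x)|^2|f(y)|^2\leq|f(x)|^4+|f(y)|^4$ and integrate out one variable, which is possible since $d>4$. By \eqref{point}, and since $m_r\leq2m_{2r}\leq2M_R$ for $r\geq R/2$, the result is at most a constant times
\[
\int_{|x|\geq R/2}|x|^{d-4}|f|^4dx\lesssim M_R(f)^2\int_0^\infty\int_{B_r}|y|^2H^2\,dy\,\frac{dr}{r^3}=\frac12M_R(f)^2\|H\|_2^2.
\]
This gives \eqref{tail}.
\end{pf}

The next proposition contains Part (2) of Theorem \ref{main} and Theorem \ref{variance}.

\begin{proposition}\label{blow}
Let $u_0\in\dot H^1$ satisfy $E(u_0)<E(W)$ and $K(u_0)>K(W)$. If $u_0$ is radial, or if $|x|u_0\in L^2$, then $T<+\infty$.
\end{proposition}

\begin{pf}
Let $\delta$ be as in Lemma \ref{trap}, and put $c=\delta K(W)$.

\smallskip\noindent{\bf Case 1: $u_0$ is radial.}
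The function $b(s)=1+\int_0^s2\sigma\theta(\sigma)d\sigma$, $s\geq0$, satisfies $b''\leq2$ and is constant for $s\geq2$. So for a fixed large $L\geq4$, the function $\phi(s)=b(s)\theta(2s/L)$ satisfies
\[
\phi\geq0,\qquad\phi''\leq2,\qquad\phi(s)=1+s^2\ \text{ for } s\leq1,\qquad\phi(s)=0\ \text{ for } s\geq L.
\]
Let $a_r(x)=r^2\phi(|x|/r)$ and $V_r(t)=\int a_r|u(t)|^2dx$. The constant term in $\phi$ ensures that
\begin{equation}\label{control}
r^4m_r(u(t))^2\leq V_r(t).
\end{equation}

Consider \eqref{v2} with $a=a_r$. As $u$ is radial, the first term is $4\int\phi''(|x|/r)|\nabla u|^2\leq8K(u)$. The second is $O(m_{Lr}(u)^2)$. In the third, $(\nabla a_r(x)-\nabla a_r(y))\cdot(x-y)$ equals $2|x-y|^2$ on $B_r\times B_r$ and is $O(|x-y|^2)$ everywhere. Thus \eqref{tail} gives
\[
V_r''\leq8\big(K(u)-P(u)\big)+CM_r(u)^2\big(1+K(u)\big).
\]
By Lemma \ref{trap}, the first term on the right is at most $-4\delta K(u)$, and $K(u)\geq K(W)$. Hence there is $\eta=\eta(d,\delta)>0$ such that, for every $R>0$,
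\begin{equation}\label{concave}
M_R(u(t))\leq\eta\quad\Longrightarrow\quad V_r''(t)\leq-2c\ \text{ for all } r\geq R.
\end{equation}

By the definition of $V_r$ and \eqref{v1}, $V_r(0)+V_r'(0)^2\lesssim_{u_0}r^4m_{Lr}(u_0)^2$. Using \eqref{vanish}, we fix $R$ so large that
\[
V_r(0)+\frac{V_r'(0)^2}{4c}\leq\frac{\eta^2r^4}4\qquad\text{for all } r\geq R.
\]
Then $M_R(u_0)\leq\eta/2$ by \eqref{control}. If $M_R(u)\leq\eta$ on $[0,t]$, then for all $r\geq R$
\begin{equation}\label{parabola}
0\leq V_r(t)\leq V_r(0)+V_r'(0)t-ct^2\leq\frac{\eta^2r^4}4,
\end{equation}
so that in fact $M_R(u(t))\leq\eta/2$. By \eqref{hardy}, $M_R$ is a continuous seminorm on $\dot H^1$. Therefore $M_R(u(t))$ never reaches $\eta$, and \eqref{parabola} holds on all of $[0,T)$. Taking $r=R$, we see that $T<+\infty$.

\smallskip\noindent{\bf Case 2: $|x|u_0\in L^2$.}
Now take $a_r(x)=|x|^2\theta(|x|/r)$. Then $V_r(0)$ and $V_r'(0)$ are bounded uniformly in $r$. By \eqref{v2} and Hardy's inequality, $|V_r''|\lesssim K(u)+P(u)$, and $V_r''\to8(K(u)-P(u))\leq-4c$ at each time as $r\to\infty$. Integrating twice and letting $r\to\infty$, we find $0\leq C_{u_0}(1+t)-2ct^2$ for $t<T$. Again $T<+\infty$.
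\end{pf}

\section{Decay in the parabolic region}

In Sections 4 and 5 we assume that, for some $\delta\in(0,1)$,
\begin{equation}\label{below}
K(u(t))\leq(1-\delta)K(W)\qquad\text{for all } t\in[0,T).
\end{equation}
By Lemma \ref{trap}, this holds in Part (1) of Theorem \ref{main}. Radial symmetry is not needed in the present section.

\begin{lemma}[Local conservation of mass]\label{mass}
Let $v$ be either $u$ or a free solution with data in $\dot H^1$. For all $R>0$ and all times $s,t$ at which $v$ is defined,
\begin{equation}\label{lm}
\|v(t)\|_{L^2(B_R)}\leq\|v(s)\|_{L^2(B_{2R})}+\frac{C|t-s|}R\,\|\nabla v\|_{L^\infty_tL^2_x}.
\end{equation}
\end{lemma}

\begin{pf}
Let $\zeta(x)=\theta(|x|/R)$. By \eqref{v1} with $a=\zeta^2$, we have $\big|\frac d{dt}\|\zeta v\|_2^2\big|\lesssim R^{-1}\|\zeta v\|_2\|\nabla v\|_2$. So $\|\zeta v(t)\|_2$ is Lipschitz in $t$ with constant $CR^{-1}\|\nabla v\|_{L^\infty_tL^2_x}$.
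\end{pf}

\begin{lemma}[The Duhamel term]\label{duh}
The function $w$ in \eqref{duhamel} satisfies, for all $s,t\in[0,T)$,
\begin{gather}
\|w(t)-w(s)\|_2\lesssim|t-s|^{\frac12},\label{holder}\\
\|\nabla w(t)\|_2+\sup_{\tau>0}\tau^{\frac12}\|U(\tau)w(t)\|_{\frac{2d}{d-4}}\lesssim1.\label{out}
\end{gather}
\end{lemma}

\begin{pf}
Since $w(t)=u(t)-U(t)u_0$, \eqref{below} gives $\|\nabla w(t)\|_2\lesssim1$. By \eqref{fixed} and the embedding $L^{\frac{2d}{d+2}}\subset\dot H^{-1}$, the derivative $w_t=i\Delta w+iF(u)$ is bounded in $\dot H^{-1}$. Thus
\[
\|w(t)-w(s)\|_2^2\leq\|w(t)-w(s)\|_{\dot H^{-1}}\|w(t)-w(s)\|_{\dot H^1}\lesssim|t-s|.
\]
Next, \eqref{disp} and \eqref{fixed} give, for $\tau>0$,
\[
\|\nabla U(\tau)w(t)\|_{\frac{2d}{d-4}}\lesssim\int_0^t(\tau+t-s)^{-2}\|\nabla F(u(s))\|_{\frac{2d}{d+4}}\,ds\lesssim\tau^{-1}.
\]
Now \eqref{out} follows from the Sobolev and H\"older inequalities
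$\|f\|_{\frac{2d}{d-4}}\lesssim\|\nabla f\|_{2^*}\leq\|\nabla f\|_2^{1/2}\|\nabla f\|_{\frac{2d}{d-4}}^{1/2}$.
\end{pf}

Suppose for a moment that $T<+\infty$. By \eqref{holder} and $w(0)=0$, the limit $w(T)=\lim_{t\to T}w(t)$ exists in $L^2$. It satisfies \eqref{out} by weak lower semicontinuity of the norms. We set $u(T)=U(T)u_0+w(T)\in\dot H^1$, so that $u(t)\to u(T)$ in $L^2_{\rm loc}$. Then \eqref{holder}, and \eqref{lm} for $v=u$, remain valid for $s=T$.

We can now define a reference time and a parabolic length in both cases:
\[
t_*=\begin{cases}T,&T<+\infty,\\0,&T=+\infty,\end{cases}
\qquad\quad\ell(t)=|t-t_*|^{\frac12}.
\]

\begin{proposition}[Decay along a sequence of times]\label{decay}
For every $A\geq1$,
\[
\liminf_{t\to T}\|u(t)\|_{L^{2^*}(B_{A\ell(t)})}=0.
\]
\end{proposition}

\begin{pf}
Let the parameter $\lambda$ tend to $0$ if $T<+\infty$, and to $+\infty$ if $T=+\infty$. The symbol $o(\cdot)$ refers to this limit. The set $I_\lambda=\{t\in[0,T):\lambda\leq\ell(t)\leq2\lambda\}$ is eventually an interval of length $3\lambda^2$, and its endpoints tend to $T$.

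\smallskip\noindent{\bf Step 1: the mass in the parabolic region.}
We claim that for each fixed $L>0$,
\begin{equation}\label{littleo}
\sup_{t\in I_\lambda}\|u(t)\|_{L^2(B_{L\lambda})}=o(\lambda).
\end{equation}
Indeed, for $L'\geq L$ and $t\in I_\lambda$, \eqref{lm} with $s=t_*$ and $R=L'\lambda$ gives
\[
\lambda^{-1}\|u(t)\|_{L^2(B_{L\lambda})}\leq2L'\,m_{2L'\lambda}(u(t_*))+C/L'.
\]
The first term on the right is $o(1)$ by \eqref{vanish}, and $L'$ is arbitrary.

\smallskip\noindent{\bf Step 2: the virial inequality.}
Fix $\eps\in(0,1)$, and put $R=2A\lambda$ and $\chi(x)=\theta\big((|x|/R)^\eps\big)$. This function is radially nonincreasing, equals $1$ on $B_R$, vanishes outside $B_{2^{1/\eps}R}$, and satisfies
\[
|\nabla^k\chi(x)|\lesssim\eps|x|^{-k},\qquad k=1,2,3.
\]
Let $a\in C_0^\infty$ be the radial function with $\nabla a=2\chi^2x$, and let $V=\int a|u|^2dx$. Then $a_{jk}=2\chi^2\delta_{jk}+O(\eps)$ and $\Delta^2a=O(\eps|x|^{-2})$. By Hardy's inequality and \eqref{below}, the first two terms of \eqref{v2} add up to
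\[
8\int\chi^2|\nabla u|^2dx+O(\eps)=8K(\chi u)+O(\eps).
\]
For the third term we use the identity
\[
(\nabla a(x)-\nabla a(y))\cdot(x-y)=\big(\chi(x)^2+\chi(y)^2\big)|x-y|^2+\big(\chi(x)^2-\chi(y)^2\big)\big(|x|^2-|y|^2\big).
\]
The last product is nonpositive because $\chi$ is radially nonincreasing. So the third term of \eqref{v2} is at least $-8P(\chi u,u)$. By \eqref{sharp} and \eqref{below}, $P(\chi u,u)\leq(1-\delta)K(\chi u)$. We conclude that
\begin{equation}\label{convex}
V''(t)\geq8\delta K(\chi u(t))-C\eps.
\end{equation}

\smallskip\noindent{\bf Step 3: averaging in time.}
Let $L=2^{1+1/\eps}A$. By \eqref{v1} and \eqref{littleo},
\[
|V'(t)|\lesssim L\lambda\,\|u(t)\|_{L^2(B_{L\lambda})}=o(\lambda^2)\qquad\text{uniformly on } I_\lambda.
\]
Hence the mean of $V''$ over $I_\lambda$ is $o(1)$. From \eqref{convex} and Sobolev's inequality,
\[
\delta\inf_{t\in I_\lambda}\|u(t)\|_{L^{2^*}(B_R)}^2\lesssim\eps+o(1).
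\]
Since $A\ell(t)\leq R$ on $I_\lambda$ and $\eps$ is arbitrary, the proposition follows.
\end{pf}

\section{Scattering theorem}

It remains to pass from Proposition \ref{decay} to \eqref{goal}. We do this with an estimate for the free equation.

\begin{proposition}\label{linear}
Let $g\in\dot H^1$ be radial, and suppose that
\[
\|\nabla g\|_2\leq1,\qquad\|U(\tau)g\|_{\frac{2d}{d-4}}\leq\tau^{-\frac12}\quad\text{for all }\tau>0.
\]
Then $\|U(\cdot)g\|_{X([0,\infty))}\lesssim M(g)^{\frac1{8d}}$.
\end{proposition}

\begin{pf}
We may assume $g\neq0$. Put $v(\tau)=U(\tau)g$ and $\kappa=M(g)^{1/4}$, so that $0<\kappa\leq1$ by \eqref{hardy}. Let $r,\tau>0$. If $r\leq\kappa\sqrt\tau$, H\"older's inequality gives
\[
m_r(v(\tau))\lesssim r\|v(\tau)\|_{\frac{2d}{d-4}}\leq\kappa.
\]
If $r>\kappa\sqrt\tau$, we apply \eqref{lm} with the larger radius $R=\kappa^{-3}r$:
\[
m_r(v(\tau))\leq\frac1r\Big(2RM(g)+\frac{C\tau}R\Big)=2\kappa+C\kappa^3\frac\tau{r^2}\lesssim\kappa.
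\]
Thus $M(v(\tau))\lesssim\kappa$, and \eqref{refined} gives $\|v(\tau)\|_{2^*}\lesssim\kappa^{1/d}$ for all $\tau>0$. By the H\"older, Sobolev and Strichartz inequalities on $[0,\infty)\times\R^d$,
\[
\|v\|_X^2\leq\|v\|_{L^\infty_tL^{2^*}_x}\|v\|_{L^3_tL_x^{\frac{6d}{3d-10}}}\lesssim\kappa^{\frac1d}\|v\|_Y\lesssim\kappa^{\frac1d},
\]
which is the desired bound.
\end{pf}

\begin{pf}[Proof of Part (1) of Theorem \ref{main}]
We split $u(t)=g(t)+h(t)$ into the radial functions
\[
g(t)=w(t)-w(t_*),\qquad h(t)=U(t)u_0+w(t_*).
\]
First we claim that, for every $A\geq1$,
\begin{equation}\label{hsmall}
\|U(\cdot)h(t)\|_{X([0,T-t))}+\|h(t)\|_{L^{2^*}(B_{A\ell(t)})}\to0\qquad\text{as } t\to T.
\end{equation}
If $T<+\infty$, then $h(t)\to u(T)$ in $\dot H^1$. By the Strichartz and Sobolev inequalities we may replace $h(t)$ by the fixed function $u(T)$, and \eqref{hsmall} holds because the interval and the ball shrink to points. If $T=+\infty$, then $h(t)=U(t)u_0$. The first term is then $\|U(\cdot)u_0\|_{X([t,\infty))}$, which tends to $0$ by Lemma \ref{str}. The second is at most $\|U(t)u_0\|_{2^*}$, which tends to $0$ by \eqref{disp} and the density of $C_0^\infty$ in $\dot H^1$.

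Next we consider $g$. By \eqref{holder}, $\|g(t)\|_2\lesssim\ell(t)$, so $m_r(g(t))\lesssim1/A$ for $r\geq A\ell(t)$. For $r<A\ell(t)$ we use \eqref{hardy}. Together these give
\[
M(g(t))\lesssim\frac1A+\|u(t)\|_{L^{2^*}(B_{A\ell(t)})}+\|h(t)\|_{L^{2^*}(B_{A\ell(t)})}.
\]
Proposition \ref{decay} and \eqref{hsmall} show that $\liminf_{t\to T}M(g(t))\lesssim1/A$ for every $A\geq1$. So this lower limit is zero. By \eqref{out}, Proposition \ref{linear} applies to $g(t)/C$ with $C$ independent of $t$. Therefore
\[
\liminf_{t\to T}\|U(\cdot)g(t)\|_{X([0,\infty))}=0.
\]
Combined with \eqref{hsmall}, this proves \eqref{goal}. By Lemma \ref{small}, $T=+\infty$ and $u$ scatters.
\end{pf}

\begin{remark}
The energy hypothesis entered the proof of Part $(1)$ only through \eqref{below}. Hence the proof applies to every radial solution with $\sup_{[0,T)}K(u(t))<K(W)$. Radial symmetry entered it only through \eqref{refined}.
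\end{remark}

\end{document}
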